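\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
Paolini proved that every infinite graph can be coded by a non-Desarguesian projective plane of the same size and with the same automorphism group, in a way that preserves and reflects isomorphism and is Borel on graphs with domain $\omega$. We give a short, self-contained proof. We add four vertices to the graph, take one point and one line for each vertex and for each edge, impose three incidence rules, and complete freely. The graph is recovered by counting incidences.
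\end{abstract}

\title[Borel completeness of non-Desarguesian planes]{A Short Proof that Non-Desarguesian Projective Planes are Borel Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\begin{definition}\label{def_plane}
A \emph{partial plane} is a bipartite graph without $4$-cycles, whose two sorts of elements are called \emph{points} and \emph{lines}. Adjacent elements are called \emph{incident}, or \emph{neighbours}. Isomorphisms preserve sorts, and the \emph{size} of a partial plane is its number of points. A partial plane is:
\begin{enumerate}[(A)]
\item a \emph{projective plane} if any two elements of the same sort have a common neighbour, and there are four points no three of which are collinear;
\item \emph{confined} if it is the union of its finite confined subsets, where a finite set $B$ is confined if each element of $B$ has at least three neighbours in $B$.
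\end{enumerate}
\end{definition}

Our aim is a simple proof of the main theorem of Paolini's paper \cite{paolini}, stated as Theorem~\ref{th_proj} below. All the coding takes place in the following statement.

\begin{theorem}\label{th_partial}
To every infinite graph $\Gamma$ one can assign a confined partial plane $A_\Gamma$, and to every isomorphism $g\colon\Gamma_1\to\Gamma_2$ an isomorphism $\hat g\colon A_{\Gamma_1}\to A_{\Gamma_2}$, so that:
\begin{enumerate}[(1)]
\item the map $g\mapsto\hat g$ respects composition;
\item every isomorphism $A_{\Gamma_1}\to A_{\Gamma_2}$ equals $\hat g$ for exactly one $g$.
\end{enumerate}
\end{theorem}

One application of Hall's free extension \cite{hall} to the $A_\Gamma$ that we construct then gives:

\begin{theorem}[{Paolini \cite[Theorem 3]{paolini}}]\label{th_proj}
To every infinite graph $\Gamma$ one can assign a projective plane $P^*_\Gamma$ so that:
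\begin{enumerate}[(1)]
\item $P^*_\Gamma$ and $\Gamma$ have the same size;
\item $P^*_\Gamma$ is non-Desarguesian;
\item $\Aut(P^*_\Gamma)\cong\Aut(\Gamma)$;
\item $P^*_{\Gamma_1}\cong P^*_{\Gamma_2}$ if and only if $\Gamma_1\cong\Gamma_2$;
\item on graphs with domain $\omega$, the assignment is a Borel map into the space of projective planes with domain $\omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{paolini,mendelsohn}]\label{cor}
\leavevmode
\begin{enumerate}[(1)]
\item Countable non-Desarguesian projective planes form a Borel complete class.
\item Every group is isomorphic to the collineation group of a non-Desarguesian projective plane.
\end{enumerate}
\end{corollary}

Mendelsohn \cite{mendelsohn} showed that every group occurs as the collineation group of a projective plane. Kogabaev \cite{kog1,kog2} used freely generated planes to code graphs, with applications to undecidability and computable structure theory; we have not compared our configuration with theirs. Paolini's proof of Theorem~\ref{th_proj} first codes $\Gamma$ over a rigid $17$-point plane of Bonin and Kung \cite{bonin}. To make the result confined, it attaches copies of a second rigid plane, due to Ditor, first to points and then, in $\omega$ rounds, to lines. Finally it takes the free extension. Paolini and Quadrellaro \cite{pq} later reproved Borel completeness, and extended it to generalised polygons, by coding trees. For planes they use copies of the Fano plane as vertices, and their theorem does not address item (3).

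We keep from \cite{paolini} the plan of freely extending a confined structure. Lemma~\ref{lem_free} and the argument against Desargues' theorem are classical (see \cite{hall} and \cite[Chapter XI]{hp}), and we include their proofs. We represent an edge by an incident point--line pair, a device that is used in \cite[Section 3.1]{pq} to link two Fano planes. Adding a few recognisable vertices to a graph is also a familiar step; see e.g.\ \cite[Section 3]{masong}.

The simplification comes from representing a vertex $v$ by \emph{just one point $p_v$ and one line $\ell_v$}. Two vertices $u,v$ are adjacent exactly when the line joining $p_u$ and $p_v$ passes through the intersection of $\ell_u$ and $\ell_v$. Once every vertex has enough edges, the edges themselves make the structure confined. So neither rigid plane is needed, nothing has to be attached afterwards, and no extra symmetries arise. In particular we bypass the intermediate result \cite[Theorem 2]{paolini} on non-projective planes, which we do not reprove.

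\section{Preliminaries}

In a projective plane, $a\vee b$ denotes the line through two distinct points and $\ell\wedge m$ the point on two distinct lines. Recall that all lines have the same number of points, and that this is also the number of lines through each point.

\begin{definition}\label{def_des}
A projective plane is \emph{Desarguesian} if the following holds. Let $m_1,m_2,m_3$ be distinct lines through a point $o$. Let $a_i\neq b_i$ be points of $m_i$ other than $o$, such that neither $a_1,a_2,a_3$ nor $b_1,b_2,b_3$ are collinear. Then the three points $c_{ij}=(a_i\vee a_j)\wedge(b_i\vee b_j)$, for $i\neq j$, are collinear.
\end{definition}

\begin{definition}[Hall]\label{def_free}
Let $A=A^0$ be a partial plane. To obtain $A^{n+1}$ from $A^n$, consider all unordered pairs of distinct elements $x,y\in A^n$ of the same sort with no common neighbour in $A^n$. For each such pair add an element $[x,y]$ of the other sort, whose only neighbours in $A^{n+1}$ are $x$ and $y$. The \emph{free extension} of $A$ is $F(A)=\bigcup_{n<\omega}A^n$.
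\end{definition}

\begin{lemma}\label{lem_free}
Let $A$ and $A'$ be partial planes.
\begin{enumerate}[(1)]
\item In $F(A)$, two distinct elements of the same sort have exactly one common neighbour.
\item Every finite confined subset of $F(A)$ is contained in $A$.
\item If $A$ and $A'$ are confined, then restriction is a bijection from the isomorphisms $F(A)\to F(A')$ onto the isomorphisms $A\to A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Existence holds by construction. A $4$-cycle appearing first in $A^{n+1}$ would have the form $x,[x,y],y,z$ with $[x,y]$ new. But $x$ and $y$ have no common neighbour in $A^n$, and their only new one is $[x,y]$.

(2) Let $B$ be such a set, and let $n$ be least with $B\subseteq A^n$. If $n>0$, an element of $B\setminus A^{n-1}$ has only two neighbours in $A^n$, a contradiction.

(3) By (2), $A$ is the union of the finite confined subsets of $F(A)$, and likewise for $A'$. So every isomorphism $F(A)\to F(A')$ maps $A$ onto $A'$. Conversely, an isomorphism $f\colon A\to A'$ extends stage by stage via $f([x,y])=[f(x),f(y)]$, and by (1) no other extension is possible.
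\end{proof}

\section{Proof of Theorem \ref{th_partial}}

\begin{construction}\label{constr}
Let $\Gamma=(V,E)$ be an infinite graph, and let $T=\{t_0,t_1,t_2,t_3\}$ be a fixed set of four new vertices. Let $\Gamma^+=(W,D)$ be the graph with
\[
W=V\cup T,\qquad D=E\cup\{\{t,v\}: t\in T,\ v\in V\}.
\]
Thus $T$ contains no edge, and every vertex of $\Gamma^+$ has degree at least $4$. The structure $A_\Gamma$ has a point $p_s$ and a line $\ell_s$ for each $s$ in the disjoint union $W\sqcup D$. Its incidences are exactly the following:
\begin{enumerate}[(a)]
\item $p_e$ is on $\ell_e$, for $e\in D$;
\item $p_w$ is on $\ell_e$ and $p_e$ is on $\ell_w$, whenever $w\in e\in D$;
\item $p_{t_i}$ is on $\ell_{t_{i+1}}$, for $i<3$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem \ref{th_partial}]
We check three claims.

\smallskip\noindent
$(\star_1)$ \emph{$A_\Gamma$ is a partial plane.}

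We show that two points share at most one line. For distinct edges $e,e'$, the points $p_e,p_{e'}$ can share only a line $\ell_w$ with $w\in e\cap e'$, and there is at most one such $w$. For distinct vertices $u,w$, the points $p_u,p_w$ can share only $\ell_{\{u,w\}}$. For a vertex $w$ and an edge $e$, the points $p_w,p_e$ share $\ell_e$ only if $w\in e$. Any other common line is $\ell_{t_{i+1}}$, where $w=t_i$ and $t_{i+1}\in e$. These two cases exclude each other, since $\{t_i,t_{i+1}\}$ is not an edge.

\smallskip\noindent
$(\star_2)$ \emph{$A_\Gamma$ is confined.}

Let $U\subseteq V$ be finite with $|U|\geq3$. The subgraph of $\Gamma^+$ induced on $U\cup T$ has minimum degree at least $3$. So, by (a) and (b), the elements $p_s,\ell_s$ indexed by its vertices and edges form a finite confined set. These sets cover $A_\Gamma$.

\smallskip
Given an isomorphism $g\colon\Gamma_1\to\Gamma_2$, extend it by the identity on $T$, let it act on edges, and put $\hat g(p_s)=p_{g(s)}$ and $\hat g(\ell_s)=\ell_{g(s)}$. Then $\hat g$ is an isomorphism, and $g\mapsto\hat g$ is injective and respects composition. It remains to prove:

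\smallskip\noindent
$(\star_3)$ \emph{Every isomorphism $f\colon A_{\Gamma_1}\to A_{\Gamma_2}$ has the form $\hat g$.}

Write $f(p_s)=p_{g(s)}$ and $f(\ell_s)=\ell_{h(s)}$. An element indexed by an edge has exactly three neighbours, while one indexed by a vertex has at least four. Hence each of $g$ and $h$ maps the vertices of $\Gamma_1^+$ bijectively to those of $\Gamma_2^+$, and the edges bijectively to the edges. By (a), $g$ and $h$ agree on edges. By (b), for every vertex $w$ and edge $e$ of $\Gamma_1^+$,
\[
g(w)\in g(e)\iff w\in e\iff h(w)\in g(e).
\]
The first equivalence says that $g$ is an isomorphism $\Gamma_1^+\to\Gamma_2^+$. If $e\neq e'$ are two edges at $w$, then $g(w)$ and $h(w)$ both belong to $g(e)\cap g(e')$, so they are equal. Thus $g=h$. It follows that $g$ preserves the relation ``$p_u$ is on $\ell_w$'' between vertices $u,w$. By (c) this relation is the directed path $t_0\to t_1\to t_2\to t_3$, so $g$ fixes each $t_i$. Therefore $g$ restricts to an isomorphism $\Gamma_1\to\Gamma_2$, and this isomorphism induces $f$.
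\end{proof}

\section{Proof of Theorem \ref{th_proj}}

\begin{proof}[Proof of Theorem \ref{th_proj}]
Let $P^*_\Gamma=F(A_\Gamma)$. No two of the four points $p_t$, $t\in T$, share a line of $A_\Gamma$. So the line joining two of them is added at the first stage and contains no third point of $A_\Gamma$. Together with Lemma~\ref{lem_free}(1), this shows that $P^*_\Gamma$ is a projective plane.

\smallskip\noindent
\emph{Item (1).} As $V$ is infinite, $A_\Gamma$ has $|V|$ points and $|V|$ lines, and each of the $\omega$ stages adds at most $|V|$ elements.

\smallskip\noindent
\emph{Item (2).} The point $o=\ell_{t_0}\wedge\ell_{t_1}$ is not in $A_\Gamma$, because $\{t_0,t_1\}$ is not an edge. The line $\ell_{t_0}$ has infinitely many points, hence so does every line. We can therefore choose $m_i,a_i,b_i$ for this $o$ as in Definition~\ref{def_des}. Call the lines $a_i\vee a_j$ and $b_i\vee b_j$ the \emph{sides}, and suppose that the points $c_{ij}$ lie on a line $m$.

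Let $\{i,j,k\}=\{1,2,3\}$. The sides $a_i\vee a_j$ and $b_i\vee b_j$ meet $m_i$ only in $a_i$ and in $b_i$ respectively, so $c_{ij}\neq a_i,b_i$. Since $a_i\vee a_k$ meets $a_i\vee a_j$ only in $a_i$, it follows that $c_{ij}$ is not on $a_i\vee a_k$, and similarly it is not on $b_i\vee b_k$. Thus the three points $c_{ij}$ are distinct, and $m$ is not a side. Consequently the points $o,a_i,b_i,c_{ij}$, the lines $m_i$ and $m$, and the sides form a finite set in which each element has at least three neighbours. This set contains $o\notin A_\Gamma$, contradicting Lemma~\ref{lem_free}(2).

\smallskip\noindent
\emph{Items (3) and (4).} Theorem~\ref{th_partial} and Lemma~\ref{lem_free}(3) give a bijection, respecting composition, between the isomorphisms $\Gamma_1\to\Gamma_2$ and the isomorphisms $P^*_{\Gamma_1}\to P^*_{\Gamma_2}$.

\smallskip\noindent
\emph{Item (5).} Let $S$ be the countable set of formal terms built by unordered brackets $[x,y]$ from the symbols $p_s,\ell_s$, where $s$ is an element or a two-element subset of $\omega\cup T$. For every $\Gamma$ with domain $\omega$, the elements of $P^*_\Gamma$ form an infinite subset of $S$, and the sort of an element depends only on the term. For fixed $x,y\in S$ and $n<\omega$, the conditions ``$x\in A_\Gamma^n$'' and ``$x,y$ are incident in $A_\Gamma^n$'' are Borel in $\Gamma$. Indeed, for $n=0$ they depend on at most two pairs of vertices, and the passage from $n$ to $n+1$ uses only Boolean operations and quantifiers over $S$. Taking the union over $n$, membership and incidence in $P^*_\Gamma$ are Borel. Now fix an ordering of $S$ of type $\omega$, and transfer $P^*_\Gamma$ to $\omega$ by listing its elements in increasing order. The condition ``$x$ is the $k$-th element of $P^*_\Gamma$'' is Borel, and hence so is the resulting map.
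\end{proof}

\section{Other proofs}

The corollary uses two standard results on graphs.

\begin{fact}\label{fact_graphs}
\leavevmode
\begin{enumerate}[(1)]
\item The class of graphs with domain $\omega$ is Borel complete (see \cite{fs}).
\item Every group is isomorphic to the automorphism group of a graph \cite{groot,sabidussi}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (1) follows from Fact~\ref{fact_graphs}(1) and items (2), (4), (5) of Theorem~\ref{th_proj}. For item (2), take a graph with the given automorphism group. If it is finite, add a disjoint one-way infinite path, which does not change the group. Then apply items (2) and (3) of Theorem~\ref{th_proj}.
\end{proof}

\begin{remark}
Paolini \cite{paolini} asks which Lenz--Barlotti classes are Borel complete. Every collineation of $P^*_\Gamma$ fixes the four points $p_t$, no three of which are collinear. A non-identity central collineation fixes only its centre and the points of its axis, so $P^*_\Gamma$ has none. The reduction above therefore takes its values in the class I.1.
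\end{remark}

\end{document}
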